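\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{A short proof of the equivalence between noncollapsing and bounded entropy for ancient Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Y.~Zhang \cite{Z1,Z2} proved that an ancient Ricci flow with bounded nonnegative curvature operator and a lower bound on the volume of unit balls is noncollapsed on all scales exactly when its entropy is bounded. We give a short proof of both implications, with explicit constants and without the volume assumption. In one direction, the Harnack inequalities of Hamilton and Perelman bound the integrand of the entropy from below at every point. In the other, Jensen's inequality shows that the entropy at one base point controls the reduced volume at all base points. No compactness argument, Gaussian concentration or logarithmic Sobolev inequality is used.

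\tableofcontents

\section{Introduction}

In Section 11.1 of \cite{P}, Perelman stated without proof that, for ancient solutions with bounded nonnegative curvature operator, being $\kappa$-noncollapsed on all scales amounts to a uniform bound on the entropy of the conjugate heat kernel. The purpose of this paper is to deduce his statement directly from Hamilton's Harnack inequality and the basic formulas of \cite{P}.

Throughout, manifolds are connected, and Ricci flows are complete with bounded curvature on compact time intervals. This is the setting in which Hamilton's Harnack inequality is applied in \cite{Z1,Z2}. A backward Ricci flow is \textit{strongly $\kappa$-noncollapsed} if, for all $(p,\tau)$ and $r>0$,
\[
R(\cdot,\tau)\leq r^{-2}\ \text{ on }B_{g(\tau)}(p,r)\quad\Longrightarrow\quad \Vol_{g(\tau)}B_{g(\tau)}(p,r)\geq\kappa r^n .
\]

\begin{theorem}\label{main}
Let $(M^n,g(\tau))_{\tau\in[0,\infty)}$ be an ancient backward Ricci flow with nonnegative curvature operator and $\sup_M R(\cdot,0)<\infty$. The flow is noncollapsed on all scales if and only if the asymptotic entropy $\bar W(x_0)$, defined in (\ref{def_W}), is finite for some $x_0\in M$. More precisely:
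\begin{enumerate}[(a)]
\item If the flow is strongly $\kappa$-noncollapsed, where $0<\kappa\leq1$, then for every $x_0\in M$,
\[
\bar W(x_0)\geq 2\log\kappa-4-n\log(32\pi n).
\]
\item If $\bar W(x_0)>-\infty$ for some $x_0\in M$, then the flow is strongly $\kappa$-noncollapsed with
\[
\kappa=\frac{1}{2e}\left(\frac{\pi}{n}\right)^{\frac n2}e^{\left(1+\frac n2\right)\bar W(x_0)}.
\]
\end{enumerate}
\end{theorem}

Weak noncollapsing asks for the same volume bound under the hypothesis $|Rm|\leq r^{-2}$ on $B_{g(\tau)}(p,r)\times[\tau,\tau+r^2]$. For our flows, $|Rm|$ and $R$ are comparable up to dimensional constants, and $R$ is nonincreasing in $\tau$ by Lemma \ref{hamilton}. After shrinking $r$ by a dimensional factor, each notion therefore implies the other, and the theorem covers both.

With the extra hypothesis $\inf_x\Vol B_{g(0)}(x,1)>0$, the equivalence is Theorem 1.1 of \cite{Z2}. There the entropy bound comes from Gaussian estimates for the conjugate heat kernel and a passage to the asymptotic shrinker. The converse \cite{Z1} uses the inequalities of Hein and Naber \cite{HN}, an estimate for the dependence of the Nash entropy on its base point, and a compactness argument. Ma and Zhang \cite{MZ} removed the volume hypothesis and weakened the curvature hypothesis, still by way of the asymptotic shrinker. The shortest earlier route we know of goes through Bamler's heat kernel theory \cite{B}. Chan, Ma and Zhang \cite[Theorems 1.7 and 1.8]{CMZ} use that theory to bound the Nash entropy by the geometry near a center of the kernel, and the converse follows from Bamler's comparison of base points and his volume estimate \cite[Corollary 5.11 and Theorem 6.1]{B}.

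Our proof of (a) does not need to know where the kernel is concentrated. Write the kernel as $(4\pi\tau)^{-\frac n2}e^{-f}$. We show that at every point
\[
f\geq 2\log\kappa-3-n\log\big(32\pi(1+\tau R)\big).
\]
The term $\tau R$ in the entropy absorbs the logarithm, and (a) follows. Bounding a heat kernel by combining a Harnack inequality with its unit mass is a classical device, in the manner of Li and Yau \cite{LY}. For earlier kernel bounds on three-dimensional and on Type I ancient solutions, see Q.~S.~Zhang \cite{QZ} and Cao and Zhang \cite{CZ}.

For (b), we average the reduced distance based at an arbitrary point against the kernel based at $(x_0,0)$. The average is at most $\frac n2+o(1)$, so Jensen's inequality bounds every reduced volume from below by $e^{\bar W(x_0)}$. The averaging estimate is Perelman's inequality \cite[(7.15)]{P} in integrated form; on closed manifolds such monotonicity is part of Topping's work \cite{T}. Comparing asymptotic reduced volumes at different base points is an idea of Yokota \cite{Y}. That a lower bound on the reduced volume prevents collapsing is due to Perelman \cite[7.3]{P}, and we recover it here from the same averaging estimate.

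The paper \cite{Z2} also contains two-sided Gaussian bounds and the identity $\bar W=\log\bar V$, where $\bar V$ is the asymptotic reduced volume. These are not needed for Theorem \ref{main}, and of them we reprove only the inequality $\bar W\leq\log\bar V$.

Section 2 fixes the notation and states the classical results that we quote. Section 3 contains the two estimates on the conjugate heat kernel, and Section 4 derives Theorem \ref{main} from them.

\section{Preliminaries}

From now on $(M^n,g(\tau))_{\tau\in[0,\infty)}$ is as in Theorem \ref{main}. Since $\partial_\tau g=2Ric$ and $0\leq Ric\leq Rg$, the metric is nondecreasing in $\tau$. The volume form satisfies $\partial_\tau\,dg=R\,dg$. Along a curve, $|\dot\gamma(s)|$ is measured with $g(s)$.

\begin{lemma}[Hamilton \cite{H}]\label{hamilton}
For $0\leq a<b$ and every smooth curve $\gamma:[a,b]\to M$,
\[
R(\gamma(b),b)\leq R(\gamma(a),a)\exp\left(\frac12\int_a^b|\dot\gamma|^2ds\right).
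\]
\end{lemma}

Indeed, the trace Harnack inequality on an ancient solution reads $\partial_\tau R\leq2\langle\nabla R,X\rangle+2Ric(X,X)$, and $X=-\frac12\dot\gamma$ gives $\frac{d}{ds}R(\gamma(s),s)\leq\frac12R|\dot\gamma|^2$. Constant curves show that $R$ is nonincreasing in $\tau$. In particular $R\leq\Lambda:=\sup_MR(\cdot,0)$ everywhere.

The \textit{conjugate heat kernel} based at $(q,\tau_1)$ is the minimal positive solution of $\partial_\tau u=\Delta u-Ru$ on $M\times(\tau_1,\infty)$ that tends to $\delta_q$ as $\tau\to\tau_1$. The measures $d\nu_\tau=u\,dg(\tau)$ are probability measures, and we set $\nu_{\tau_1}=\delta_q$. For the kernel based at $(x_0,0)$, write $u=(4\pi\tau)^{-\frac n2}e^{-f}$. The \textit{pointed entropy} and the \textit{asymptotic entropy} are
\begin{equation}\label{def_W}
W_{x_0}(\tau)=\int_M\big\{\tau(|\nabla f|^2+R)+f-n\big\}\,d\nu_\tau,\qquad \bar W(x_0)=\lim_{\tau\to\infty}W_{x_0}(\tau).
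\end{equation}

\begin{lemma}[Perelman \cite{P}]\label{kernel}
The kernel based at $(x_0,0)$ has the following properties.
\begin{enumerate}[(a)]
\item For $0<a<b$ and every smooth curve $\gamma:[a,b]\to M$,
\[
2\sqrt b\,f(\gamma(b),b)\leq2\sqrt a\,f(\gamma(a),a)+\int_a^b\sqrt s\,\big(R+|\dot\gamma|^2\big)\,ds.
\]
\item $W_{x_0}$ is nonpositive and nonincreasing, and its time average is the Nash entropy. Thus
\[
\int_Mf\,d\nu_\tau-\frac n2=\frac1\tau\int_0^\tau W_{x_0}(s)\,ds\geq\bar W(x_0).
\]
\end{enumerate}
\end{lemma}

Part (a) is Corollary 9.4 of \cite{P}, integrated in time. The noncompact case is proved in \cite{CTY}; the bounds on derivatives of curvature assumed there hold on ancient solutions by Shi's estimates. For (b) see \cite[Section 2.2]{HN}, and see \cite[Section 1]{MZ} and \cite[Section 2.2]{CMZ} for flows of bounded curvature with no volume assumption.

Now fix $(p,\tau_0)\in M\times[0,\infty)$, and for $\tau>\tau_0$ put $t=\tau-\tau_0$. The \textit{reduced distance} and the \textit{reduced volume} based at $(p,\tau_0)$ are
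\[
l(x,\tau)=\frac1{2\sqrt t}\inf_\gamma\int_{\tau_0}^\tau\sqrt{s-\tau_0}\,\big(R+|\dot\gamma|^2\big)\,ds,\qquad
V_{p,\tau_0}(\tau)=\int_M(4\pi t)^{-\frac n2}e^{-l}\,dg(\tau),
\]
where $\gamma(\tau_0)=p$ and $\gamma(\tau)=x$. Set $\bar L=4t\,l$. Then
\begin{equation}\label{L_bounds}
\dist_{\tau_0}(p,x)^2\leq\bar L(x,\tau)\leq e^{2\Lambda t}\dist_{\tau_0}(p,x)^2+\tfrac43\Lambda t^2 .
\end{equation}
The first inequality follows from $R\geq0$, $g(s)\geq g(\tau_0)$ and the Cauchy--Schwarz inequality. For the second, take as $\gamma$ a minimizing $g(\tau_0)$-geodesic parametrized proportionally to $\sqrt{s-\tau_0}$.

\begin{lemma}[Perelman \cite{P}]\label{reduced}
The following hold for $\tau>\tau_0$.
\begin{enumerate}[(a)]
\item $\bar L$ is locally Lipschitz, and $\partial_\tau\bar L+\Delta\bar L\leq2n$ in the sense of distributions.
\item $V_{p,\tau_0}(\tau)$ is nonincreasing in $\tau$.
\item $(4\pi t)^{-\frac n2}e^{-l}$ is at most the conjugate heat kernel based at $(p,\tau_0)$.
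\end{enumerate}
\end{lemma}

These are (7.15), Section 7.1 and Corollary 9.5 of \cite{P}. For complete flows of bounded curvature, see \cite[Chapter 7]{MT} and \cite[Section 2.3]{CMZ}.

\section{Estimates on the conjugate heat kernel}

The first estimate is pointwise, and is the only place where noncollapsing is assumed.

\begin{proposition}\label{pointwise}
Suppose the flow is strongly $\kappa$-noncollapsed, where $0<\kappa\leq1$. Then for all $x\in M$ and $\tau>0$,
\[
f(x,\tau)\geq2\log\kappa-3-n\log\big(32\pi(1+\tau R(x,\tau))\big).
\]
\end{proposition}

\begin{proof}
Let
\[
r=\big(R(x,\tau)+\tau^{-1}\big)^{-\frac12},\qquad\sigma=\tau+r^2\leq2\tau,\qquad B=B_{g(\sigma)}(x,r).
\]
Given $y\in B$, let $\gamma:[\tau,\sigma]\to M$ be a minimizing $g(\sigma)$-geodesic from $x$ to $y$ with constant speed. Since $g(s)\leq g(\sigma)$ for $s\leq\sigma$, we have $|\dot\gamma|^2\leq r^{-2}$. Lemma \ref{hamilton} gives
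\[
R(\gamma(s),s)\leq e^{\frac12}R(x,\tau)\leq2r^{-2}\qquad\text{for all }s\in[\tau,\sigma].
\]
This has two consequences. First, $R(\cdot,\sigma)\leq2r^{-2}$ on $B$, so noncollapsing at scale $r/2$ gives $\Vol_{g(\sigma)}B\geq\kappa(r/2)^n$. Second, Lemma \ref{kernel}(a) gives
\[
f(y,\sigma)\leq F:=\sqrt{\tau/\sigma}\,f(x,\tau)+\tfrac32\qquad\text{for all }y\in B.
\]
Since the kernel has unit mass and $\sigma/r^2\leq2(1+\tau R(x,\tau))$,
\[
1\geq\nu_\sigma(B)\geq(4\pi\sigma)^{-\frac n2}e^{-F}\kappa\left(\frac r2\right)^n\geq\kappa\,e^{-F}\big(32\pi(1+\tau R(x,\tau))\big)^{-\frac n2}.
\]
Taking logarithms,
\[
\sqrt{\tau/\sigma}\,f(x,\tau)\geq\log\kappa-\tfrac32-\tfrac n2\log\big(32\pi(1+\tau R(x,\tau))\big).
\]
The right-hand side is negative and $\sqrt{\sigma/\tau}\leq2$, so the proposition follows.
\end{proof}

The second estimate concerns averages. In it, the kernel and the reduced distance may have different base points.

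\begin{proposition}\label{average}
Let $\bar L$ be based at $(p,\tau_0)$, and let $d\nu_\tau=u\,dg(\tau)$ be a conjugate heat kernel based at any point $(q,\tau_1)$ with $\tau_1\leq\tau_0$. Then for all $\tau>\tau_0$,
\begin{equation}\label{eq_average}
\int_M\bar L(\cdot,\tau)\,d\nu_\tau\leq2n(\tau-\tau_0)+\int_M\dist_{\tau_0}(p,\cdot)^2\,d\nu_{\tau_0},
\end{equation}
and the last integral is finite.
\end{proposition}

\begin{proof}
Let $\psi=\bar L-2n(\tau-\tau_0)$, so that $\partial_\tau\psi+\Delta\psi\leq0$ by Lemma \ref{reduced}(a). By (\ref{L_bounds}), $\psi$ extends continuously to $\tau=\tau_0$ with value $\dist_{\tau_0}(p,\cdot)^2$, and $\psi\to\infty$ at spatial infinity, uniformly on bounded time intervals.

To avoid boundary terms, we truncate. For $A>0$, let $\chi$ be a smooth, concave, nondecreasing function with $\chi(s)=s$ for $s\leq A$ and $\chi$ constant on $[A+1,\infty)$. On bounded time intervals, $\chi(\psi)$ is constant and $\varphi:=\chi'(\psi)u\geq0$ vanishes outside a compact subset of $M$. Hence, in the sense of distributions on $(\tau_0,\infty)$,
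\begin{align*}
\frac d{d\tau}\int_M\chi(\psi)\,d\nu_\tau
&=\int_M\chi'(\psi)\big(u\,\partial_\tau\psi-\langle\nabla u,\nabla\psi\rangle\big)\,dg\\
&=\int_M\big(\varphi\,\partial_\tau\psi-\langle\nabla\varphi,\nabla\psi\rangle\big)\,dg+\int_M\chi''(\psi)|\nabla\psi|^2u\,dg\leq0.
\end{align*}
Since $\chi(s)\leq s$, this gives $\int_M\chi(\psi)\,d\nu_\tau\leq\int_M\dist_{\tau_0}(p,\cdot)^2\,d\nu_{\tau_0}$. Letting $A\to\infty$, we obtain (\ref{eq_average}) by Fatou's lemma.

When the two base points coincide, (\ref{eq_average}) and (\ref{L_bounds}) give
\begin{equation}\label{moment}
\int_M\dist_{\tau_1}(q,\cdot)^2\,d\nu_\tau\leq2n(\tau-\tau_1)\qquad\text{for all }\tau\geq\tau_1.
\end{equation}
The finiteness claim follows from this and the triangle inequality, because $g(\tau_0)\leq e^{2\Lambda(\tau_0-\tau_1)}g(\tau_1)$.
\end{proof}

\section{Proof of the main theorem}

We first transfer the entropy bound at $(x_0,0)$ to all other base points.

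\begin{proposition}\label{transfer}
For all $x_0,p\in M$ and $\tau>\tau_0\geq0$,
\[
\log V_{p,\tau_0}(\tau)\geq\bar W(x_0).
\]
\end{proposition}

\begin{proof}
Let $f$ and $\nu$ be based at $(x_0,0)$, let $l$ be based at $(p,\tau_0)$, and put $t=\tau-\tau_0$. By Proposition \ref{average}, there is $m<\infty$, independent of $\tau$, such that
\[
\int_Ml\,d\nu_\tau\leq\frac n2+\frac m{4t}.
\]
Using $t\leq\tau$, Jensen's inequality and Lemma \ref{kernel}(b), we find
\[
\log V_{p,\tau_0}(\tau)\geq\log\int_Me^{f-l}\,d\nu_\tau\geq\int_M(f-l)\,d\nu_\tau\geq\bar W(x_0)-\frac m{4t}.
\]
The right-hand side tends to $\bar W(x_0)$ as $\tau\to\infty$. The left-hand side is nonincreasing by Lemma \ref{reduced}(b), so it is at least $\bar W(x_0)$ for every $\tau>\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Applying $\log z\leq z-1$ to $z=(1+\tau R)/n$ gives
\[
n\log(1+\tau R)\leq n\log n+1+\tau R-n.
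\]
Proposition \ref{pointwise} therefore yields, at every point of $M\times(0,\infty)$,
\[
\tau(|\nabla f|^2+R)+f-n\geq2\log\kappa-4-n\log(32\pi n).
\]
Integrate against the probability measure $\nu_\tau$ and let $\tau\to\infty$.

\medskip

(b) Put $v=e^{\bar W(x_0)}\in(0,1]$, and suppose that $R(\cdot,\tau_0)\leq r^{-2}$ on $B=B_{g(\tau_0)}(p,r)$. Let
\[
t=\frac{v\,r^2}{4n}\leq r^2,\qquad\tau=\tau_0+t.
\]
Let $l$ and the conjugate heat kernel $\tilde\nu$ both be based at $(p,\tau_0)$. We estimate separately the contributions of $M\setminus B$ and $B$ to $V_{p,\tau_0}(\tau)$.

By Lemma \ref{reduced}(c), inequality (\ref{moment}) and Chebyshev's inequality,
\[
\int_{M\setminus B}(4\pi t)^{-\frac n2}e^{-l}\,dg(\tau)\leq\tilde\nu_\tau(M\setminus B)\leq\frac{2nt}{r^2}=\frac v2 .
\]
By Lemma \ref{hamilton}, $R\leq r^{-2}$ on $B\times[\tau_0,\tau]$, so $dg(\tau)\leq e\,dg(\tau_0)$ on $B$. Since $l\geq0$,
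\[
\int_B(4\pi t)^{-\frac n2}e^{-l}\,dg(\tau)\leq e\,(4\pi t)^{-\frac n2}\Vol_{g(\tau_0)}B.
\]
The two contributions add up to at least $v$ by Proposition \ref{transfer}. Hence
\[
\Vol_{g(\tau_0)}B\geq\frac v{2e}(4\pi t)^{\frac n2}=\frac1{2e}\left(\frac\pi n\right)^{\frac n2}v^{1+\frac n2}\,r^n.\qedhere
\]
\end{proof}

\textbf{Remark.} By a shift in time, the bound in (a) holds for the kernel based at any point of space-time, which is the uniformity in Perelman's statement. In dimension three, complete ancient solutions have nonnegative curvature operator \cite{C}, so Theorem \ref{main} also contains the three-dimensional equivalence in \cite[Theorem 1.3]{Z2}.

\begin{thebibliography}{99}

\bibitem{B} R.~H.~Bamler, \textit{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{CZ} X.~Cao and Q.~S.~Zhang, \textit{The conjugate heat equation and ancient solutions of the Ricci flow}, Adv. Math. 228 (2011), 2891--2919.

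\bibitem{CMZ} P.-Y.~Chan, Z.~Ma and Y.~Zhang, \textit{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.

\bibitem{CTY} A.~Chau, L.-F.~Tam and C.~Yu, \textit{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem{C} B.-L.~Chen, \textit{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{H} R.~S.~Hamilton, \textit{The Harnack estimate for the Ricci flow}, J. Differential Geom. 37 (1993), 225--243.

\bibitem{HN} H.-J.~Hein and A.~Naber, \textit{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem{LY} P.~Li and S.-T.~Yau, \textit{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{MZ} Z.~Ma and Y.~Zhang, \textit{Perelman's entropy on ancient Ricci flows}, arXiv:2101.01233.

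\bibitem{MT} J.~Morgan and G.~Tian, \textit{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, American Mathematical Society, 2007.

\bibitem{P} G.~Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{T} P.~Topping, \textit{$\mathcal L$-optimal transportation for Ricci flow}, J. Reine Angew. Math. 636 (2009), 93--122.

\bibitem{Y} T.~Yokota, \textit{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. 17 (2009), 227--263.

\bibitem{QZ} Q.~S.~Zhang, \textit{Heat kernel bounds, ancient $\kappa$ solutions and the Poincar\'e conjecture}, arXiv:0812.2460.

\bibitem{Z1} Y.~Zhang, \textit{Entropy, noncollapsing, and a gap theorem for ancient solutions to the Ricci flow}, arXiv:1702.05118.

\bibitem{Z2} Y.~Zhang, \textit{On the equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow}, J. Reine Angew. Math. 762 (2020), 35--51; theorem numbers refer to arXiv:1705.07240.

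\end{thebibliography}

\end{document}
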